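\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{kat}{Koebe--Andreev--Thurston Theorem}

\newcommand{\ball}{\mathrm{ball}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\br}{\mathrm{breadth}_a}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{Four balls per crossing suffice for every link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ball number of a link is the least number of solid balls needed to realize it by closed chains of tangent balls. Ram\'irez Alfons\'in and Rasskin conjectured that $\ball(L)\le 4\cro(L)$ for every nontrivial nonsplittable link $L$, with equality when $L$ is alternating. We settle both parts. The inequality holds for all such links. The equality is false, already for the knot $5_1$, but it is true up to a constant factor: $\ball(L)\ge(\cro(L)+2)/20$ for every nonsplittable alternating link.
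\end{abstract}

\maketitle

\section{Introduction}
Circle packings turn planar combinatorics into geometry, and so they are a natural tool for building a knot out of round balls, starting from one of its diagrams. In this paper, we tune a circle packing so that each crossing of the diagram can be completed by two balls resting on opposite sides of the plane. This gives the conjectured upper bound on the number of balls needed to realize a link. We then study how far that bound is from the truth for alternating links.

\subsection{Main results}
A \textit{necklace} is a finite family of balls in $\R^3$ with disjoint interiors, partitioned into cycles in which consecutive balls are tangent. The radii are arbitrary, and further tangencies are allowed. Joining the centers of consecutive balls gives a polygonal link, the \textit{thread}. The \textit{ball number} $\ball(L)$ is the least number of balls in a necklace whose thread is isotopic to $L$. By work of Maehara and Oshiro, the Hopf link has ball number $8$ and the trefoil has ball number between $9$ and $12$ (see \cite{Mae}).

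Let $\cro(L)$ be the crossing number of $L$. Ram\'irez Alfons\'in and Rasskin proved in \cite{RR20} that $\ball(L)\le5\cro(L)$ for nontrivial nonsplittable links, and they posed the following problem \cite{RR20,RR23}.

\begin{conj}\label{conj}
Every nontrivial nonsplittable link $L$ satisfies $\ball(L)\le4\cro(L)$, and equality holds when $L$ is alternating.
\end{conj}

In \cite{RR23} they used the orthoplicial Apollonian packing to prove the inequality for the closures of sums of rational tangles whose slopes have the same sign. These include the rational links and the alternating Montesinos links. To our knowledge, these were the best upper bounds available.

\subsubsection{The upper bound}
We prove the inequality of Conjecture \ref{conj} for every nontrivial nonsplittable link (Theorem \ref{thm:upper}). The Hopf link shows that the constant $4$ cannot be lowered. As in \cite{RR20}, we start from a circle packing of the medial graph of a diagram, in which each crossing is surrounded by a ring of four disks. The construction of \cite{RR20} places three more balls at each crossing. The new step is a fixed point argument which deforms all the rings at once, until each of them can be inverted into four \textit{equal} disks. Two balls per crossing are then enough.

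\subsubsection{Counterexamples to the equality}
The second part of Conjecture \ref{conj} is false. It fails for every connected sum of two nontrivial nonsplittable alternating links (Corollary \ref{cor:sum}). It also fails for prime links: we show that $\ball(5_1)\le19$, and that the torus links $T(2,n)$ satisfy $\ball(T(2,n))<\frac{15}4n+2$ for all $n\ge8$ (Theorem \ref{thm:torus}).

\subsubsection{A linear lower bound}
As noted in \cite{RR23}, no nontrivial general lower bound on the ball number was known. We give one in terms of the Kauffman polynomial (Theorem \ref{thm:lower}). Together with Theorem \ref{thm:upper}, it shows that every nontrivial nonsplittable alternating link satisfies
\[
\frac{\cro(L)+2}{20}\ \le\ \ball(L)\ \le\ 4\cro(L).
\]
The lower bound is an analogue of Diao's theorem on the ropelength of alternating knots \cite{Diao}. His proof places the knot in the cubic lattice, and does not apply to balls of arbitrarily different sizes. We use a space-filling curve to treat all scales together.

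\medskip
We do not determine the best asymptotic constants in these inequalities, nor whether the Hopf link is the only link with $\ball(L)=4\cro(L)$.

\subsection{Organization of the paper}
Section \ref{sec:back} collects the facts we need on disks, necklaces and circle patterns.
\medskip

In Section \ref{sec:upper}, we construct necklaces with four balls per crossing.
\medskip

In Section \ref{sec:counter}, we give the counterexamples to the equality.
\medskip

Section \ref{sec:lower} contains the lower bound.

\section{General background}\label{sec:back}

\subsection{Inversive geometry of disks}
Disks and balls are closed. The \textit{inversive product} of two disks with centers $x,x'$ and radii $r,r'$ is
\[
\langle C,C'\rangle=\frac{r^2+r'^2-|x-x'|^2}{2rr'},
\]
where the exterior of a circle of radius $R$ counts as a disk of radius $-R$. The disks \textit{meet at angle} $\Theta$ if $\langle C,C'\rangle=-\cos\Theta$, so that $\Theta=0$ means tangency. The product is M\"obius invariant. Disks can be identified with the unit vectors of the Lorentzian space $\R^{3,1}$, and $\langle\cdot,\cdot\rangle$ is then the Lorentzian product. The reflection in a vector $w$ with $\langle w,w\rangle>0$ acts as the inversion in a circle, and orthogonal vectors give orthogonal circles (see \cite{RR20}).

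We identify $\R^2$ with the plane $\{z=0\}$ of $\R^3$, and write $\widehat C$ for the ball with the same center and radius as the disk $C$. If $C$ has center $x$ and radius $r>0$, and $\xi\in\R^2\setminus C$, we put
\[
\delta(\xi,C)=\frac{|\xi-x|^2-r^2}{r}.
\]
By the \textit{inversion at $\xi$} we mean the inversion in the unit sphere centered at $\xi$. Direct computations give the following two facts.
\begin{enumerate}
\item[(D1)] The inversion at $\xi$ maps $C$ to a disk of radius $1/\delta(\xi,C)$.
\item[(D2)] A ball of diameter $d$ tangent to the plane at $\xi$ has interior disjoint from $\widehat C$ if and only if $d\le\delta(\xi,C)$. The two balls are tangent if and only if $d=\delta(\xi,C)$.
\end{enumerate}

\subsection{Necklaces and connected sums}
We call \textit{contact points} of a necklace the points where consecutive balls touch. Inside each ball, the thread is an unknotted arc joining two contact points. Replacing it by any other unknotted arc with the same ends does not change the link type. Hence necklaces and their link types make sense in $\mathbb S^3=\R^3\cup\{\infty\}$, where half-spaces count as balls, and they are preserved by orientation-preserving M\"obius transformations. Sending an uncovered point to $\infty$ brings us back to ordinary balls. A link and its mirror image have the same ball number.

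\begin{lem}\label{lem:sum}
Any connected sum of two links satisfies $\ball(L_1\#L_2)\le\ball(L_1)+\ball(L_2)-2$.
\end{lem}
\begin{proof}
Take a minimal necklace for each $L_i$, and send to $\infty$ a contact point of the component along which the sum is made. After a similarity, the two balls through this point are $H^+=\{z\ge1\}$ and $H^-=\{z\le-1\}$. The other balls lie in a bounded part of the slab between them. They form a tangle with one end on $H^+$ and one on $H^-$, whose closure is $L_i$. Translate the second tangle horizontally, far from the first. The two tangles, together with a single copy of $H^+$ and $H^-$, form a necklace for a connected sum of $L_1$ and $L_2$. The other way of matching the ends is obtained by first rotating the second tangle by $\pi$ about a horizontal axis.
\end{proof}

\subsection{Circle patterns}
We use the following special case of the theorem on overlapping circle patterns, in the planar form proved by Marden and Rodin \cite{MR}, following Thurston \cite[Chapter 13]{Thu}.

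\begin{kat}
Let $\T$ be a simplicial triangulation of the sphere with more than four vertices and a chosen outer triangle. Let $\Theta$ assign an angle in $[0,\pi/3]$ to each edge. Suppose that $\Theta$ vanishes on the edges of the outer triangle and has sum less than $\pi$ along every $3$-cycle. Then there is a family of disks in $\R^2$, indexed by the vertices and unique up to isometry, such that:
\begin{enumerate}
\item[(i)] the three outer disks have radius $1$;
\item[(ii)] adjacent disks meet at the angle given by $\Theta$, and nonadjacent disks are disjoint;
\item[(iii)] the segments joining the centers of adjacent disks form a plane drawing of $\T$ with the chosen outer triangle.
\end{enumerate}
\end{kat}

Once the three outer disks are fixed, the pattern depends continuously on $\Theta$. We recall the reason. The inner radii solve the equations which say that the angles of the triangles around each inner vertex sum to $2\pi$. The angle of a triangle at a vertex is a smooth, scale-invariant function of the three radii, and is smooth in $\Theta$. It has positive derivative with respect to the radii at the other two vertices \cite[Section 13.7]{Thu}, \cite[Section 2]{CL}. By the maximum principle, the equations therefore have only one solution, and their Jacobian with respect to the inner radii is invertible. The implicit function theorem now gives the continuity of the radii, and hence of the centers.

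\section{Necklaces with four balls per crossing}\label{sec:upper}
We regard a link diagram as a $4$-regular graph on the sphere, with crossing information at its vertices. It is \textit{prime} if no simple closed curve meeting it transversally in two points has crossings on both sides. Until Section \ref{sec:proof}, we fix a connected prime diagram $\D$ with $n\ge3$ crossings. It has $2n$ edges and $n+2$ faces.

\subsection{The triangulation of a prime diagram}
Two edges of $\D$ form a \textit{corner} if they are consecutive around some crossing. Let $\T$ be the graph with one vertex for each edge of $\D$, one for each crossing, and one for each face with at least three sides. We join each crossing to its four edges, each of these faces to the edges on its boundary, and two edges whenever they form a corner. The two corners of a bigon give a single edge of $\T$.

\begin{lem}\label{lem:tri}
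The graph $\T$ is a simplicial triangulation of the sphere, and one of its triangles contains no crossing. Two edges of $\D$ which are opposite at a crossing are not adjacent in $\T$.
\end{lem}
\begin{proof}
The diagram has no loop. Indeed, a loop with opposite ends would be a closed curve crossed exactly once. A loop with consecutive ends would bound a face, and a curve surrounding that face would contradict primeness. Also, the two sides of an edge belong to different faces, by the checkerboard coloring.

Suppose that $e,e'$ form two corners. If these corners were in different faces, a closed curve through the two faces would meet $\D$ only once in $e$ and once in $e'$. It would separate the ends of $e$, contradicting primeness. So the corners are in the same face, which must be a bigon. Hence $\T$ is a simple graph, and its faces are triangles by construction. Since $4n>2(n+2)$, some face of $\D$ has at least three sides. The triangles around it contain no crossing.

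Finally, suppose that $e,e'$ are opposite at $X$ and form a corner at $Y$. Then $e\cup e'$ is a simple closed curve. The other two half-edges at $X$ leave it on different sides, and those at $Y$ leave it on the same side. One side is thus entered by exactly one half-edge. This is impossible, since all degrees are even.
\end{proof}

\subsection{Balanced rings}
Choose a triangle containing no crossing as the outer triangle. At a crossing $X$, let $e_1,e_2,e_3,e_4$ be the edges in cyclic order, with $e_1,e_3$ on the overstrand. For $t=(t_X)\in[-1,1]^n$, define
\[
\Theta_t(Xe_1)=\Theta_t(Xe_3)=\tfrac\pi3\max(t_X,0),\qquad
\Theta_t(Xe_2)=\Theta_t(Xe_4)=\tfrac\pi3\max(-t_X,0),
\]
and let $\Theta_t=0$ on all the other edges of $\T$. A $3$-cycle contains at most one crossing, so its angle sum is at most $2\pi/3$. We thus obtain a circle pattern depending continuously on $t$. We normalize it so that its drawing of $\T$ preserves the orientation of the sphere. The $2n$ disks corresponding to the edges of $\D$ are called \textit{edge disks}. They have pairwise disjoint interiors.

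The \textit{ring} of $X$ is the union of the disks $C_1,\dots,C_4$ of $e_1,\dots,e_4$. Consecutive disks of the ring are tangent, and opposite ones are disjoint by Lemma \ref{lem:tri}. Let $Q_X$ be the union of the four triangles at $X$ in the drawing of $\T$. Its boundary is the quadrilateral through the centers of the $C_i$, and lies in the ring. The complement of the ring in $\R^2\cup\{\infty\}$ has two components: a bounded one $I_X\subset Q_X$, and a component $O_X$ containing $\infty$. The sets $I_X$ are pairwise disjoint. Any edge disk not in the ring has its center outside $Q_X$, so its interior lies in $O_X$.

\begin{prop}\label{prop:balance}
There is $t\in[-1,1]^n$ such that, for every crossing $X$, some point $\xi_X\in I_X$ satisfies
\[
\delta(\xi_X,C_1)=\delta(\xi_X,C_2)=\delta(\xi_X,C_3)=\delta(\xi_X,C_4).
\]
\end{prop}
\begin{proof}
We first define $\xi_X$ for every $t$. Let $C_0$ be the disk of the vertex $X$, and consider the vectors $u=C_1-C_3$ and $v=C_2-C_4$ of $\R^{3,1}$. They satisfy $\langle u,u\rangle>0$ and $\langle v,v\rangle>0$. By the choice of $\Theta_t$, the vector $u$ is orthogonal to $C_0,C_2,C_4$, and $v$ is orthogonal to $C_0,C_1,C_3$. In particular, $\langle u,v\rangle=0$. So we have two inversions in orthogonal circles. The first exchanges $C_1$ and $C_3$, the second exchanges $C_2$ and $C_4$, and each preserves the other three disks.

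The two circles meet in two points. Neither point lies in the ring, because opposite disks are disjoint. If these points are sent to $0$ and $\infty$, then $C_0$ becomes symmetric about two orthogonal lines through $0$, so its boundary is a circle centered at $0$. Hence exactly one of the two points lies in $C_0$, and it lies in the interior. We call it $\xi_X$. It depends continuously on $t$.

The disk $C_0$ meets the ring in at most two disjoint lenses and in isolated boundary points. So the part of $C_0$ outside the ring is connected. This part contains $\xi_X$. It also contains the center of $C_0$, because the overlap angles are acute, and that center lies in $Q_X$. Therefore $\xi_X\in I_X$.

Now apply the inversion at $\xi_X$, and take the images of the two orthogonal circles as coordinate axes. Then $C_1,C_3$ become disks of a common radius $r_1$ centered at $(\pm p,0)$, and $C_2,C_4$ become disks of a common radius $r_2$ centered at $(0,\pm q)$. We have
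\[
p^2+q^2=(r_1+r_2)^2,\qquad q>r_2.
\]
The disk $C_0$ becomes the exterior of a circle of some radius $R$ centered at the origin. By (D1), the function $h_X(t)=r_1-r_2$ is continuous.

Suppose that $t_X=1$. Then $C_0$ is tangent to $C_2$ and meets $C_1$ at angle $\pi/3$, so
\[
q=R-r_2,\qquad p^2=R^2+r_1^2-Rr_1 .
\]
It follows that $r_2<R/2$ and
\[
2R^2=Rr_1+2Rr_2+2r_1r_2.
\]
If $r_1\le r_2$, the right-hand side would be less than $R^2/2+R^2+R^2/2$. Hence $h_X(t)>0$. Symmetrically, $h_X(t)<0$ when $t_X=-1$. These signs do not depend on the other coordinates of $t$.

The Poincar\'e--Miranda theorem \cite{Kul} says that a continuous map $[-1,1]^n\to\R^n$ has a zero if, for each $i$, its $i$th coordinate has opposite signs on the $i$th pair of opposite facets. So there is $t$ with $h_X(t)=0$ for all $X$. By (D1), this is the desired conclusion.
\end{proof}

\subsection{The crossing balls}
Fix $t$ as in Proposition \ref{prop:balance}, and let $\delta_X$ be the common value of the $\delta(\xi_X,C_i)$. We define the \textit{crossing balls} $G_X^+$ and $G_X^-$ as the two balls of diameter $\delta_X$ tangent to the plane at $\xi_X$, from above and from below respectively. By (D2), each of them is tangent to all four balls $\widehat C_1,\dots,\widehat C_4$.

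The inversion at $\xi_X$ maps the ring of $X$ to four disks of radius $\rho_X=1/\delta_X$, centered at the vertices of a rhombus of side $2\rho_X$. Opposite disks are disjoint, so the angles of the rhombus lie between $\pi/3$ and $2\pi/3$. The component $O_X$ is mapped into the interior of the rhombus, and $G_X^+$ is mapped to the half-space $\{z\ge\rho_X\}$.

\begin{lem}\label{lem:packing}
The $2n$ balls $\widehat E$, where $E$ is an edge disk, and the $2n$ crossing balls have pairwise disjoint interiors.
\end{lem}
\begin{proof}
This is clear for two balls $\widehat E$, and for two crossing balls on opposite sides of the plane.

Fix $X$ and apply the inversion at $\xi_X$. An edge disk $E$ not in the ring of $X$ is mapped into the rhombus, whose width is at most $2\rho_X$. Thus
\begin{equation}\label{eq:small}
\text{the image of every edge disk has radius at most }\rho_X.
\end{equation}
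By (D1) and (D2), no $\widehat E$ overlaps $G_X^\pm$.

By symmetry, it remains to compare $G_X^+$ with $G_Y^+$ for $Y\ne X$. The point $\xi_X$ lies in no edge disk and not in $I_Y$, so it lies in $O_Y$. Hence the image $\xi'$ of $\xi_Y$ lies in the bounded component of the complement of the inverted ring of $Y$. Every ray from $\xi'$ meets that ring. So one of its four disks, say $E'$, is seen from $\xi'$ under an angle of at least $\pi/2$. If $E'$ has center $x$ and radius $r$, this means that $|\xi'-x|^2\le2r^2$.

The image of $G_Y^+$ is a ball tangent to the plane at $\xi'$ and tangent to $\widehat{E'}$. By (D2) and \eqref{eq:small}, its diameter is
\[
\delta(\xi',E')\le r\le\rho_X.
\]
It therefore lies in $\{z\le\rho_X\}$ and does not overlap the image of $G_X^+$.
\end{proof}

The next lemma will identify the link type.

\begin{lem}\label{lem:star}
The segment from $\xi_X$ to the center $x_i$ of $C_i$ meets no other disk of the ring. Except for its endpoint $x_i$, it lies in the interior of $Q_X$.
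\end{lem}
\begin{proof}
The inversion at $\xi_X$ preserves the ray from $\xi_X$ through $x_i$. The image $C_i'$ of $C_i$ is centered on this ray, at a vertex $w$ of the rhombus. The part of the segment outside $C_i$ is mapped to the part of the ray beyond $C_i'$.

The origin $\xi_X$ of the ray is the image of $\infty\in O_X$, so it lies inside the rhombus. The angle of the rhombus at $w$ is at most $2\pi/3$. Hence, beyond $w$, the ray makes an angle of at least $\pi/3$ with the directions from $w$ to the three other vertices. These vertices are at distance at least $2\rho_X$ from $w$. So this part of the ray stays at distance at least $\sqrt3\rho_X>\rho_X$ from them, which proves the first claim.

The boundary of $Q_X$ consists of radii joining the centers of the ring to its tangency points. By the first claim, the segment meets this boundary only at $x_i$. Since it starts in $I_X$, the second claim follows.
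\end{proof}

\subsection{Proof of the upper bound}\label{sec:proof}

\begin{thm}\label{thm:upper}
Every nontrivial nonsplittable link $L$ satisfies $\ball(L)\le4\cro(L)$.
\end{thm}
\begin{proof}
We use induction on $n=\cro(L)\ge2$. If $n=2$, then $L$ is the Hopf link, whose ball number is $8$ \cite{Mae}. Let $n\ge3$, and let $\D$ be a diagram of $L$ with $n$ crossings. It is connected, since $L$ is nonsplittable.

Suppose that $\D$ is not prime. Then it is a connected sum of diagrams of two links $L_1,L_2$, with $n_1,n_2\ge1$ crossings and $n_1+n_2=n$. Both diagrams are minimal because $\D$ is, so both links are nontrivial. They are nonsplittable because $L$ is. By induction and Lemma \ref{lem:sum}, $\ball(L)\le4n_1+4n_2-2<4n$.

Suppose now that $\D$ is prime, and take the $4n$ balls of Lemma \ref{lem:packing}. At each crossing $X$, let the overstrand follow the chain $\widehat C_1,G_X^+,\widehat C_3$, and let the understrand follow the chain $\widehat C_2,G_X^-,\widehat C_4$. Each edge of $\D$ has two ends, so these chains close up into a necklace.

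The vertical projection of the thread consists of the four segments $[\xi_X,x_i]$ at each crossing. By Lemma \ref{lem:star}, they lie in $Q_X$ and meet only at $\xi_X$. They are therefore isotopic in $Q_X$, relative to its boundary, to the four edges of $\T$ at $X$. Those edges of $\T$, taken over all crossings, form a subdivision of $\D$. So the projection is a drawing of $\D$. Over $\xi_X$, the overstrand has height $\delta_X/2$ and the understrand has height $-\delta_X/2$. Hence the thread is isotopic to $L$.
\end{proof}

\section{Failure of the equality for alternating links}\label{sec:counter}
A connected sum of alternating links is alternating. Their crossing numbers add, because reduced alternating diagrams are minimal \cite[Chapter 5]{Lic}. Lemma \ref{lem:sum} and Theorem \ref{thm:upper} thus give the first counterexamples.

\begin{cor}\label{cor:sum}
If $L$ is a connected sum of $k$ nontrivial nonsplittable alternating links, then $\ball(L)\le4\cro(L)-2(k-1)$. In particular, a connected sum of Hopf links satisfies $\ball(L)\le3\cro(L)+2$.
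\end{cor}

The equality is not restored by assuming that $L$ is prime. The torus link $T(2,n)$ is prime and alternating, with crossing number $n$. The necklaces below are modelled on the Boerdijk--Coxeter helix of tetrahedra. For $n=8$ we recover the classical ring of thirty tetrahedra in the $600$-cell.

\begin{thm}\label{thm:torus}
The knot $5_1=T(2,5)$ satisfies $\ball(5_1)\le19$. For every $n\ge8$,
\[
\ball(T(2,n))<\tfrac{15}4n+2\le4n.
\]
\end{thm}
\begin{proof}
For $n=5$, let $N=19$. For $n\ge8$, let $N$ be the least integer with $N\ge15n/4$ and $N\equiv n\pmod2$. We construct a necklace with $N$ balls. Put $\psi=\pi/N$ and $\varphi=n\psi$. In all cases $\varphi\le48^\circ$ and $\psi<10^\circ$. Define $\alpha,\beta>0$ by
\[
\alpha^2+\beta^2=1,\qquad \frac{\alpha^2}{\beta^2}=\frac{\cos(3\varphi/2)\cos(\varphi/2)}{\sin3\psi\,\sin\psi},
\]
and consider the points
\[
p_j=\big(\alpha e^{2ij\psi},\ \beta e^{ij(\pi-\varphi)}\big)\in\mathbb S^3\subset\mathbb C^2,\qquad j\in\mathbb Z.
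\]
Since $N-n$ is even, $p_{j+N}=p_j$. We have $|p_{j+k}-p_j|^2=4d_k$, where
\[
d_k=\alpha^2\sin^2k\psi+\beta^2\sin^2\frac{k(\pi-\varphi)}2 .
\]
We claim that $d_k\ge d_2$ for $1\le k\le N/2$. The choice of $\alpha/\beta$ gives $d_1=d_2$. For $4\le k\le N/2$,
\begin{align*}
d_k-d_2&\ge\alpha^2(\sin^24\psi-\sin^22\psi)-\beta^2\sin^2\varphi\\
&=\beta^2\big(4\cos\tfrac{3\varphi}2\cos\tfrac\varphi2\cos3\psi\cos\psi-\sin^2\varphi\big)\ \ge\ \beta^2(0.96-0.56)>0.
\end{align*}
Finally,
\[
d_3-d_2=\beta^2\cos\tfrac\varphi2\Big(\cos\tfrac{3\varphi}2\cdot\frac{\sin5\psi}{\sin3\psi}+\cos\tfrac{5\varphi}2\Big).
\]
For $n=5$, the two terms in parentheses are $0.501\ldots$ and $-0.475\ldots$ For $n\ge8$ we have $\psi\le6^\circ$, and $\sin5\psi/\sin3\psi$ is decreasing in that range. So the first term is at least $\cos72^\circ\cdot\sin30^\circ/\sin18^\circ=1/2$, and the second is at least $\cos120^\circ=-1/2$. This proves the claim.

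Center at each $p_j$ a spherical cap whose radius is half the spherical distance from $p_0$ to $p_2$. These $N$ caps have disjoint interiors, and the caps at $p_j$ and $p_{j+2}$ are tangent. They form a necklace whose thread consists of the geodesic segments from $p_j$ to $p_{j+2}$.

It remains to identify the thread. Along such a segment, neither coordinate $z_1,z_2$ vanishes, $\arg z_1$ increases by $4\psi$, and $\arg z_2$ decreases by $2\varphi$. Parametrize the path through the even points and the path through the odd points by $\arg z_1=2s\psi$. On these paths $\arg z_2$ equals $-g_0(s)$ and $\pi-g_1(s)$ respectively, where the relevant function lies in $[j\varphi,(j+2)\varphi]$ for $s\in[j,j+2]$. Hence $|g_0(s)-g_1(s)|\le3\varphi<\pi$. We can therefore deform $g_0(s)$ and $g_1(s)$ linearly to $s\varphi$, and $|z_1|$ to $\alpha$, without the two strands meeting. The result is
\[
\{(\alpha e^{2is\psi},\pm\beta e^{-is\varphi}):0\le s\le N\}.
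\]
This is a closed $2$-braid with $N\varphi/\pi=n$ half-twists, which is $T(2,n)$ up to mirror image.
\end{proof}

\section{A linear lower bound}\label{sec:lower}
Let $F_L(a,z)$ be the two-variable Kauffman polynomial of an oriented link $L$, and let $\br F_L$ be the difference between its highest and lowest degrees in $a$. We use two known results.
\begin{enumerate}
\item[(K1)] If $L$ is nonsplittable and alternating, then $\br F_L\ge\cro(L)$ (Thistlethwaite \cite{Thi}).
\item[(K2)] If $\Lambda$ and $\Lambda^*$ are Legendrian representatives of $L$ and of its mirror image, then their Thurston--Bennequin numbers satisfy $\tb(\Lambda)+\tb(\Lambda^*)\le-\br F_L-2$. This is the Kauffman bound of Rudolph \cite{Rud,Tab} applied to both links; see also \cite{Ng}.
\end{enumerate}
Recall that a \textit{front} is a link diagram with cusps and without vertical tangents, in which the strand of smaller slope passes over at each crossing. It represents a Legendrian link whose $\tb$ is the writhe minus half the number of cusps.

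\subsection{Links with one-sided arcs}
The next lemma is Matsuda's argument for grid diagrams \cite{Mat,Ng}, with arcs allowed on both sides of the plane.

\begin{lem}\label{lem:fronts}
Let $\Gamma\subset\R^2$ be a properly embedded polygonal line. Suppose that $L$ consists, alternately, of vertical segments in $\Gamma\times\R$ and of $m$ horizontal arcs at distinct heights. Suppose also that each horizontal arc meets $\Gamma\times\R$ only at its ends. Then $\br F_L+2\le m$.
\end{lem}
\begin{proof}
After a homeomorphism of $\R^2$, we may assume that $\Gamma$ is straight. Each horizontal arc can then be isotoped, within its half-plane, to a semicircle. Project onto the plane $\Gamma\times\R$ and turn the picture by a right angle. We obtain a rectilinear diagram of $L$ with $2m$ corners. Each of its vertical segments passes either over all the segments it crosses, or under all of them.

Tilt each vertical segment slightly, giving it negative slope in the first case and positive slope in the second. Turn a corner into a cusp if its two segments leave it on the same side (left or right), and smooth it otherwise. This is a front for $L$. The opposite tilts give a front for the mirror image. The two writhes cancel, and each corner is a cusp in exactly one of the two fronts. So the two Thurston--Bennequin numbers sum to $-m$, and (K2) applies.
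\end{proof}

\subsection{From necklaces to one-sided arcs}

\begin{thm}\label{thm:lower}
Every link $L$ satisfies $\br F_L+2\le20\,\ball(L)$. In particular, if $L$ is nonsplittable and alternating, then
\[
\ball(L)\ge\frac{\cro(L)+2}{20}.
\]
\end{thm}
\begin{proof}
By (K1), it is enough to prove the first statement. Take a necklace for $L$ with $N$ balls, scaled to lie within distance $1/4$ of the origin. We shall put $L$ in the position of Lemma \ref{lem:fronts} with $m\le20N$.

\medskip
\textit{Step 1: a random dyadic grid.} Rotate the necklace by a uniformly random element of $SO(3)$. Independently, translate the square $[0,1]^2$ by a uniformly random vector in $[-3/4,-1/4]^2$. The translated square contains the vertical projection of the necklace. Its repeated subdivisions into four equal squares give the \textit{dyadic squares}. Almost surely, the centers of the balls have distinct heights, the contact points have distinct projections, and no contact point lies on the horizontal equator of its ball.

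Let $B$ be a ball of the necklace, with contact points $P,P'$. Its interior projects to an open disk $\Delta$ with center $o$, which contains the projections $p,p'$ of $P,P'$. The maximal closed dyadic squares contained in $\Delta$ cover $\Delta$ and have disjoint interiors. Let $\eta(x)$ be the distance from $x\in\Delta$ to $\partial\Delta$. If $x$ lies in a maximal square of side $s$, then
\begin{equation}\label{eq:whitney}
\eta(x)\le2\sqrt2\,s,
\end{equation}
because the parent square is not contained in $\Delta$. In particular, the path $[p,o]\cup[o,p']$ meets finitely many maximal squares. Almost surely it avoids their corners, and $p,o,p'$ lie on no grid line. The path then visits a sequence $Q_0,\dots,Q_k$ of maximal squares, possibly with repetitions, in which consecutive squares share a boundary segment. Write $k=k_B$.

\medskip
\textit{Step 2: the expected value of $k_B$.} Let $s(x)$ be the least integer power of $2$ which is at least $\eta(x)/(2\sqrt2)$. By \eqref{eq:whitney}, a point $x$ where the path changes square lies on a line of the dyadic grid of mesh $s(x)$. On average over the translation, a segment of length $\ell$ and direction $\omega$ meets the grid of mesh $s\le1/2$ in $\ell(|\cos\omega|+|\sin\omega|)/s$ points.

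Let $u$ be the absolute value of the vertical component of the unit normal to $B$ at $P$, and let $\omega$ be the direction of $[o,p]$. The distance from $o$ to $p$ is $\sqrt{1-u^2}$ times the radius of $B$. So, for a fixed rotation, the expected number of changes of square along $[p,o]$ is at most
\[
2\sqrt2\,(|\cos\omega|+|\sin\omega|)\int_{[p,o]}\frac{d\ell}{\eta}
=2\sqrt2\,(|\cos\omega|+|\sin\omega|)\log\frac1{1-\sqrt{1-u^2}}.
\]
Under the random rotation, $u$ is uniform in $[0,1]$, and $\omega$ is uniform and independent of $u$. The mean of $|\cos\omega|+|\sin\omega|$ is $4/\pi$. Substituting $u=\sin\theta$ and integrating by parts gives
\[
\int_0^1\log\frac{1}{1-\sqrt{1-u^2}}\,du=\int_0^{\pi/2}(1+\cos\theta)\,d\theta=1+\frac\pi2 .
\]
The same estimate holds for $[o,p']$. Hence
\[
\mathbb E[k_B]\le2\cdot2\sqrt2\cdot\frac4\pi\Big(1+\frac\pi2\Big)<19.
\]
We may therefore fix a rotation and a translation, generic in the sense of Step 1, such that
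\[
m:=\sum_B\max(k_B,1)\le20N.
\]

\medskip
\textit{Step 3: the line $\Gamma$.} Choose $M$ so large that all the squares $Q_i$, for all the balls, have side greater than $2^{-M}$, and that the projected contact points lie in distinct dyadic squares of side $2^{-M}$. Hilbert's polygon \cite{Hil} of order $M$ is a simple path through the centers of all these small squares. It moves between squares sharing a side, and it visits the small squares inside any given dyadic square consecutively. Its ends lie in corner squares, so we can prolong them out of the unit square to infinity. We also modify it inside the small squares so that it passes through the projected contact points.

The result is a properly embedded polygonal line $\Gamma$ which meets each $Q_i$ in a single arc. This arc cuts $Q_i$ into two disks, each having the whole arc on its boundary.

\medskip
\textit{Step 4: rerouting the thread.} Fix $B$, and suppose first that $k=k_B\ge1$. Put $y_0=p$ and $y_k=p'$. For $0<i<k$, choose a point $y_i$ of $\Gamma$ in the interior of $Q_i$, so that all the $y_i$ are distinct. For $1\le i\le k$, take a point outside $\Gamma$ on the common boundary segment of $Q_{i-1}$ and $Q_i$. It can be joined to $y_{i-1}$ within $Q_{i-1}$, and to $y_i$ within $Q_i$, without otherwise meeting $\Gamma$. This gives an arc $\gamma_i\subset\Delta$ from $y_{i-1}$ to $y_i$ which meets $\Gamma$ only at its ends. If $k_B=0$, we take instead a single such arc from $p$ to $p'$ in $Q_0$.

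Place these arcs at distinct heights, so close to the height of the center of $B$ that they lie in the interior of $B$. Let the heights vary monotonically towards the height of $P'$. Join consecutive arcs by vertical segments over the points $y_i$, and join the first and last arcs to $P$ and $P'$ by vertical segments. We obtain an embedded arc in $B$ from $P$ to $P'$. It is the union of two subarcs on which the height is weakly monotone. So it has at most one bridge, and is unknotted in $B$.

Replace the thread by this arc in every ball. The link type is unchanged. At each contact point, the vertical segments of the two balls join into one. There are $m$ horizontal arcs in total, and their heights can be taken distinct because the centers have distinct heights. Lemma \ref{lem:fronts} now gives $\br F_L+2\le m\le20N$.
\end{proof}

\end{document}
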